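\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\newcommand{\qed}{\hfill\ensuremath{\square}}
\newcommand{\pf}{\noindent{\it Proof.} \ }
\newcommand{\rem}{\vskip 2mm\noindent{\it Remark.} \ }
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\LL}{\mathfrak L}
\newcommand{\KK}{\mathfrak K}
\newcommand{\HH}{\mathbb H}
\newcommand{\CN}{\mathbb C}
\newcommand{\ZN}{\mathbb Z}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\hgt}{\operatorname{ht}}

\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Denominator Functions, Imaginary Subalgebras,
and Cohomological Dimension in Generalized Kac-Moody Superalgebras}}
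\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a symmetrizable generalized Kac-Moody superalgebra whose real
simple roots contain a subdiagram of indefinite type. We prove that every
graded subalgebra of $\g_+$ of subexponential codimension has nonzero homology
in every degree. The same holds for the subalgebra generated by the positive
imaginary root spaces. As a consequence, we obtain a converse to the theorem of
Jurisich and Kang on free subalgebras. The proof rests on an expansion of the
denominator function of a hyperbolic Kac-Moody algebra in the Dirichlet
eigenfunctions of its Weyl chamber. This expansion also shows that the Hilbert
series of $U(\g_+)$, for $\g$ hyperbolic, has infinitely many real poles and a
natural boundary. In rank two, we determine the exponential rate at which the
homology of the imaginary subalgebra appears, and we show that the
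cohomological dimension of a cone of imaginary root spaces grows at least
linearly with the width of the cone.
\end{abstract}

\section{Introduction}

The Kac-Moody algebras of finite and affine type have concrete realizations,
but the structure of those of indefinite type is still poorly understood. Most
of the work on them concerns root multiplicities (\cite{BM}, \cite{FF},
\cite{Ka94}; see \cite{CFL} for a survey). In \cite{KK}, S.-J. Kang and J.-H.
Kwon gave a general form of the homological approach to this problem. They
expressed the supertraces of a group acting on a graded Lie superalgebra
through its supertraces on the homology.

Their formula is simplest when the Lie superalgebra is free, and this case
includes its best known application. By a theorem of E. Jurisich \cite{J}, the
positive part of the Monster Lie algebra of \cite{B92} has a free ideal of
codimension one. The same holds for all Monstrous Lie superalgebras
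(\cite{Ka98}, \cite{KK}). In each case the free ideal is the span of the
positive imaginary root spaces.

There are good reasons to hope for a similar description of the hyperbolic
Kac-Moody algebras. V. G. Kac proved that $\bigoplus_{j\ge1}\g_{j\alpha}$ is
free whenever $\alpha$ is a root with $(\alpha|\alpha)<0$
(\cite[\S11.12]{K90}). T. Marquis \cite{M} proved that linearly independent
vectors $x\in\g_\alpha$, $y\in\g_\beta$ with $(\alpha|\beta)<0$ never commute.
Moreover, the Serre relations involve only real root vectors, and the real root
spaces make up a negligible part of the algebra. One may therefore ask whether
the positive part $\g_+$ becomes free once the real and isotropic root spaces,
or some other part of subexponential growth, are removed.

In this paper, we show that this never happens in indefinite type. The
subalgebra that remains always has {\it infinite cohomological dimension}. To
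our knowledge, it was not known before whether the imaginary subalgebra is free,
even in rank two.

Our method is to evaluate the Euler-Poincar\'e identity at real points where
its product side diverges. In Section 2, we show that a large subalgebra of
finite cohomological dimension forces an upper bound for the sum side at such
points (Proposition \ref{compare}). In Section 3, we study the sum side for a
symmetrizable hyperbolic Kac-Moody algebra of rank $n+1$. Up to an elementary
positive factor, we find that
$$
\sum_{w\in W}(-1)^{l(w)}e^{-s\hgt(\rho-w\rho)}
\quad\text{equals}\quad
\sum_{j\ge1}K_{i\nu_j}(bs)\,\varphi_j(x_0)\varphi_j(y_0),
$$
where the $\varphi_j$ are the Dirichlet eigenfunctions of the Weyl chamber in
hyperbolic $n$-space and the $K_{i\nu_j}$ are Bessel functions of purely
imaginary order (Theorem \ref{spectral}). Hence the denominator function
oscillates forever as $s\to0$. It follows that the Hilbert series of $U(\g_+)$
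has infinitely many real poles and a natural boundary (Corollary
\ref{boundary}).

Section 4 is devoted to the symmetric hyperbolic algebras of rank two. With each
of them is associated a quadratic unit $\lambda>1$. We prove that a graded
subalgebra of cohomological dimension $d$ has codimension of exponential growth,
with exponent at least a constant times $\lambda^{-d}$ (Theorem \ref{entropy}).
The $k$-th homology of the imaginary subalgebra first appears at a height
between $\lambda^{k-1}$ and $Ck\lambda^k$ (Theorem \ref{imaginary}). The root
spaces in $r$ consecutive Weyl chambers span a subalgebra of cohomological
dimension at least $r/2-C$ (Theorem \ref{cones}). Thus Kac's theorem on rays
does not extend to wide cones.

In Section 5, we prove the main theorem for generalized Kac-Moody superalgebras
(Theorem \ref{main}). It covers, for instance, $E_{10}$ and the fake Monster Lie
algebra. Under the hypotheses of the theorem of Jurisich and Kang, we deduce
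that $\g_+$ has a free graded subalgebra of subexponential codimension {\it if
and only if} the real simple roots form diagrams of finite or affine type
(Theorem \ref{converse}). We do not use the Kostant-type formula for
superalgebras conjectured in \cite{KK}.

Several ideas come from elsewhere. Evaluating an inequality of Hilbert series
at a real point goes back to Golod and Shafarevich \cite{GS}, and subalgebras of
slowly growing codimension were studied homologically in \cite{FHT}. The
spectral expansion is an application of Selberg's transform \cite{S}. The lower
bound for the Dirichlet spectrum of a hyperbolic Weyl chamber was used by
Kleinschmidt, Koehn and Nicolai \cite{KKN} in quantum cosmology. In rank two,
the oscillation is the phenomenon that Hardy \cite{H} found for the series
$x-x^2+x^4-\cdots$. The rank two subalgebras of Section 5 are constructed as in
\cite{FN}.

Our results are obstructions, and they fall short of a positive structure
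theorem. In particular, we prove no upper bound for the cohomological dimension
of a cone, and we do not know whether narrow cones are free.

\section{Homology of Graded Subalgebras}

We work over $\CN$. The {\it cohomological dimension} $\cd\LL$ of a Lie
superalgebra $\LL$ is the projective dimension of the trivial $U(\LL)$-module,
and $H_k(\LL)=\operatorname{Tor}_k^{U(\LL)}(\CN,\CN)$. A free Lie superalgebra
has $\cd\le1$ (see \cite[Section 3]{KK}). If $\KK$ is a subalgebra of $\LL$,
then $U(\LL)$ is a free $U(\KK)$-module by the Poincar\'e-Birkhoff-Witt theorem.
Hence
\begin{equation}\label{mono}
\cd\KK\le\cd\LL .
\end{equation}

Suppose that $\LL$ is graded by the nonzero elements of a free abelian monoid,
with finite dimensional homogeneous subspaces. We write $\delta\le\gamma$ if
$\gamma-\delta$ lies in the monoid. Since $U(\LL)$ is a connected graded
algebra, the trivial module has a minimal graded free resolution
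\begin{equation}\label{res}
\cdots\longrightarrow U(\LL)\otimes H_2(\LL)\longrightarrow
U(\LL)\otimes H_1(\LL)\longrightarrow U(\LL)\longrightarrow\CN
\longrightarrow0 .
\end{equation}

\begin{lem}\label{basic}
{\rm (a)} If $H_k(\LL)_\gamma\ne0$ and $0\le j\le k$, then
$H_j(\LL)_\delta\ne0$ for some $\delta\le\gamma$. In particular,
$\cd\LL=\infty$ if and only if $H_k(\LL)\ne0$ for all $k\ge0$.

{\rm (b)} Let $\KK$ be a graded subalgebra of $\LL$, and set
$M=\CN\otimes_{U(\KK)}U(\LL)$. Then $H_*(\KK)$ is the homology of a complex of
graded spaces whose $k$-th term is $M\otimes H_k(\LL)$.
\end{lem}

\pf By minimality, $\cd\LL$ is the length of (\ref{res}), and each differential
is injective on the space $H_k(\LL)$ of generators. This gives (a). For (b),
regard (\ref{res}) as a free resolution over $U(\KK)$ and apply
$\CN\otimes_{U(\KK)}-$. \qed

\vskip 2mm
For the rest of this section, $\LL=\bigoplus_{m\ge1}\LL_m$ is an ordinary Lie
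algebra and $\KK$ is a graded subalgebra. For a graded space
$V=\bigoplus_{m\ge0}V_m$ and a real number $s>0$, set
$$
V(s)=\sum_{m\ge0}(\dim V_m)e^{-ms},\qquad
\kappa(V)=\inf\{\,s>0\mid V(s)<\infty\,\}.
$$
Thus $\kappa(V)=0$ means that $V$ has subexponential growth. By the
Poincar\'e-Birkhoff-Witt theorem,
\begin{equation}\label{M}
M(s)=\prod_{m\ge1}(1-e^{-ms})^{-\dim\LL_m/\KK_m},
\end{equation}
which is finite for $s>\kappa(\LL/\KK)$. Whenever
$\sum_kH_k(\LL)(s)<\infty$, we define
$$
D_\LL(s)=\sum_{k\ge0}(-1)^kH_k(\LL)(s).
$$
This is the sum side of the denominator identity of $\LL$. It may converge at
points where the product side does not.

\begin{prop}\label{compare}
Suppose that $s>\kappa(\LL/\KK)$ and $\sum_kH_k(\LL)(s)<\infty$. Then
\begin{equation}\label{upper}
H_k(\KK)(s)\le M(s)\,H_k(\LL)(s),\qquad
\sum_{k\ge0}(-1)^kH_k(\KK)(s)=M(s)D_\LL(s).
\end{equation}
Consequently, for every $d\ge0$,
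\begin{equation}\label{lower}
\sum_{k>d}H_k(\KK)(s)\ \ge\
M(s)\Bigl(|D_\LL(s)|-\sum_{k\le d}H_k(\LL)(s)\Bigr).
\end{equation}
\end{prop}

\pf The inequality in (\ref{upper}) follows from Lemma \ref{basic}(b). Since
$H_k(\LL)$ lies in degrees $\ge k$, the complex of that lemma is finite
dimensional in each degree $m$. Apply the Euler-Poincar\'e principle in degree
$m$, multiply by $e^{-ms}$, and sum over $m$. All the series converge
absolutely, so we obtain the identity in (\ref{upper}). It gives
$\sum_kH_k(\KK)(s)\ge M(s)|D_\LL(s)|$. Subtracting the upper bounds for
$k\le d$ yields (\ref{lower}). \qed

\section{Denominator Functions of Hyperbolic Kac-Moody Algebras}

Let $A$ be a symmetrizable generalized Cartan matrix of hyperbolic type and of
size $n+1\ge2$. Let $\g$ be its Kac-Moody algebra, with simple roots $\alpha_i$,
root lattice $Q$ and Weyl group $W$. We grade $\g_+=\bigoplus_{m\ge1}\g_m$ by
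height. The denominator identity specializes to the identity of formal power
series
\begin{equation}\label{denom}
\prod_{m\ge1}(1-q^m)^{\dim\g_m}
=\sum_{w\in W}(-1)^{l(w)}q^{\hgt(\rho-w\rho)} .
\end{equation}
We denote the right-hand side by $R(q)$, and we call $N(s)=R(e^{-s})$ the
{\it denominator function} of $\g$.

We recall the geometry of $W$ (\cite[\S5.10]{K90}, \cite[\S6.8]{Hu}). The
invariant form on $Q\otimes\mathbb R$ has signature $(n,1)$. Write
$|x|=\sqrt{-(x|x)}$ when $(x|x)<0$. The interior of the dominant chamber
$\{x\mid(x|\alpha_i)\ge0\text{ for all }i\}$ consists of vectors of negative
norm. Let $\HH^n$ be the sheet of the hyperboloid $|x|=1$ that meets this
chamber, with the distance given by $\cosh d(x,y)=-(x|y)$. The chamber cuts out
of $\HH^n$ a simplex $P$ of finite volume, possibly with ideal vertices, which
is a fundamental domain for $W$.

Define $\rho^\vee$ by $(\rho^\vee|\alpha_i)=1$ for all $i$, and set
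$$
x_0=\rho/|\rho|,\qquad y_0=\rho^\vee/|\rho^\vee|,\qquad b=|\rho|\,|\rho^\vee| .
$$
Then $x_0$ and $y_0$ are interior points of $P$, and
\begin{equation}\label{height}
\hgt(\rho-w\rho)=b\bigl(\cosh d(wx_0,y_0)-\cosh d(x_0,y_0)\bigr).
\end{equation}
For $t>0$ and $y\in\HH^n$, set
$$
\Theta_t(y)=\sum_{w\in W}(-1)^{l(w)}e^{-t\cosh d(wx_0,y)} .
$$
The points $wx_0$ are the centers of disjoint balls of a fixed radius. So the
number of them within distance $r$ of $y$ is $O(e^{nr})$, uniformly in $y$.
Hence the series converges absolutely, and $\Theta_t$ is bounded and continuous.
By (\ref{height}), $R(q)$ converges for $|q|<1$ and
\begin{equation}\label{NTheta}
N(s)=e^{bs\cosh d(x_0,y_0)}\,\Theta_{bs}(y_0).
\end{equation}

\begin{lem}\label{dirichlet}
The Laplacian on $P$ with Dirichlet boundary condition has an orthonormal basis
of real eigenfunctions $\varphi_1,\varphi_2,\dots$ with eigenvalues
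$E_j\to\infty$. They have the following properties.

{\rm (a)} $E_j=\frac14(n-1)^2+\nu_j^2$ with
$0<\nu_1<\nu_2\le\nu_3\le\cdots$, and $\varphi_1$ has no zero in the interior
of $P$.

{\rm (b)} There is a constant $C$ such that
$\sum_{E_j\le T}\varphi_j(x)^2\le CT^{n/2}$ for all $x\in P$ and $T\ge1$.

{\rm (c)} The rule $\varphi_j(wx)=(-1)^{l(w)}\varphi_j(x)$ extends $\varphi_j$
to a bounded smooth eigenfunction on $\HH^n$.
\end{lem}

\pf We use the upper half-space model, with coordinates
$(u,v)\in\mathbb R^{n-1}\times\mathbb R_{>0}$. If an ideal vertex of $P$ is
placed at infinity, then for large $Y$ the part of $P$ with $v>Y$ is
$\Sigma\times(Y,\infty)$, where $\Sigma$ is a bounded Euclidean simplex. Since
$|\nabla f|^2\ge v^2|\partial f/\partial u|^2$, the Poincar\'e inequality on
$\Sigma$ gives
$$
\int_{P\cap\{v>Y\}}f^2\le CY^{-2}\int_P|\nabla f|^2\qquad(f\in H_0^1(P)).
$$
Together with Rellich's theorem on the remaining compact part, this shows that
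the inclusion $H^1_0(P)\subset L^2(P)$ is compact. Hence the spectrum is
discrete. Since the interior of $P$ is connected, $E_1$ is simple and
$\varphi_1$ has no interior zero.

The Dirichlet heat kernel of $P$ is dominated by the heat kernel of $\HH^n$
(\cite[Chapter VIII]{Ch}). So
$\sum_je^{-\tau E_j}\varphi_j(x)^2\le C\tau^{-n/2}$ for $0<\tau\le1$. Taking
$\tau=1/T$ proves (b), and in particular each $\varphi_j$ is bounded.

For $f\in C_c^\infty(\HH^n)$, the function $\sum_w(-1)^{l(w)}f\circ w$ is
smooth and vanishes on the walls, and its restriction to $P$ has compact
support. Hence this restriction lies in $H_0^1(P)$. Testing $\varphi_j$ against
it shows that the extension of $\varphi_j$ satisfies the eigenvalue equation
weakly on $\HH^n$. Elliptic regularity now gives (c).

Finally, $\psi=v^{(n-1)/2}$ is a positive eigenfunction on $\HH^n$ with
eigenvalue $\frac14(n-1)^2$. Integration by parts gives
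$$
\int_P\Bigl(|\nabla f|^2-\tfrac14(n-1)^2f^2\Bigr)
=\int_P\psi^2|\nabla(f/\psi)|^2
$$
for test functions $f$ on the interior of $P$, and by continuity for all
$f\in H_0^1(P)$. The function $\varphi_1/\psi$ is not constant, because
$\varphi_1$ vanishes on the walls. Hence $E_1>\frac14(n-1)^2$, which completes
the proof of (a). \qed

\vskip 2mm
Let $K_{i\nu}(t)=\frac12\int_0^\infty e^{-t(v+1/v)/2}v^{i\nu-1}dv$ be the
modified Bessel function. For $\nu>0$ and $t>0$, its standard series expansion
reads
$$
K_{i\nu}(t)=\operatorname{Re}\Bigl(\Gamma(i\nu)(t/2)^{-i\nu}
\sum_{k\ge0}\frac{(t^2/4)^k}{k!\,(1-i\nu)(2-i\nu)\cdots(k-i\nu)}\Bigr).
$$
Therefore
\begin{equation}\label{bessel}
\bigl|K_{i\nu}(t)-\operatorname{Re}\bigl(\Gamma(i\nu)(t/2)^{-i\nu}\bigr)\bigr|
\le|\Gamma(i\nu)|\,(e^{t^2/4}-1).
\end{equation}
Since $|\Gamma(i\nu)|^2=\pi/(\nu\sinh\pi\nu)$, Lemma \ref{dirichlet} and the
Cauchy-Schwarz inequality show that
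\begin{equation}\label{conv}
\sum_{j\ge1}|\Gamma(i\nu_j)\,\varphi_j(x_0)\varphi_j(y)|
\quad\text{converges uniformly for } y\in P .
\end{equation}

\begin{thm}\label{spectral}
{\rm (a)} For all $s>0$, we have
$$
N(s)=2\Bigl(\frac{2\pi}{bs}\Bigr)^{(n-1)/2}e^{bs\cosh d(x_0,y_0)}
\sum_{j\ge1}K_{i\nu_j}(bs)\,\varphi_j(x_0)\varphi_j(y_0).
$$

{\rm (b)} There are constants $\eta>0$, $B>1$ and $0<s_*\le1$ such that, for
every $0<\sigma\le s_*$, the interval $[\sigma/B,\sigma]$ contains points $s_+$
and $s_-$ with
$$
\pm N(s_\pm)\ge\eta\,s_\pm^{-(n-1)/2}.
$$
\end{thm}

\pf (a) By \cite{S}, integration against the kernel $e^{-t\cosh d(x,y)}$
multiplies an eigenfunction on $\HH^n$ by a scalar that depends only on its
eigenvalue. We compute this scalar on the eigenfunction $v^{(n-1)/2+i\nu}$ at
the point $(0,1)$:
$$
\int_0^\infty\!\!\int_{\mathbb R^{n-1}}
e^{-t(1+|u|^2+v^2)/2v}\,v^{(n-1)/2+i\nu}\,\frac{du\,dv}{v^n}
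=2\Bigl(\frac{2\pi}{t}\Bigr)^{(n-1)/2}K_{i\nu}(t).
$$
Since $\Theta_t$ is bounded and $P$ has finite volume, $\Theta_t\in L^2(P)$.
Unfolding the sum over $W$ by means of Lemma \ref{dirichlet}(c), we get
$$
\int_P\Theta_t\,\varphi_j=\int_{\HH^n}e^{-t\cosh d(x_0,y)}\varphi_j(y)\,dy
=2\Bigl(\frac{2\pi}{t}\Bigr)^{(n-1)/2}K_{i\nu_j}(t)\,\varphi_j(x_0).
$$
By (\ref{bessel}) and (\ref{conv}), the eigenfunction expansion of the
continuous function $\Theta_t$ converges uniformly on $P$. So it holds at the
point $y_0$, and (a) follows from (\ref{NTheta}).

(b) For $z\in\mathbb R$, set
$$
\Psi(z)=\sum_{j\ge1}\varphi_j(x_0)\varphi_j(y_0)
\operatorname{Re}\bigl(\Gamma(i\nu_j)e^{-i\nu_jz}\bigr).
$$
By (a), (\ref{bessel}) and (\ref{conv}), we have
\begin{equation}\label{asym}
s^{(n-1)/2}N(s)=2(2\pi/b)^{(n-1)/2}\,\Psi(\log(bs/2))+O(s)\qquad(s\to0).
\end{equation}
The function $\Psi$ is an absolutely convergent trigonometric series, so it is
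almost periodic in the sense of Bohr. Its mean value is zero, because every
$\nu_j$ is nonzero. It is not identically zero, because the frequency $\nu_1$
occurs only for $j=1$ and $\varphi_1(x_0)\varphi_1(y_0)\ne0$. A nonzero almost
periodic function with mean zero takes both signs. By almost periodicity, there
are $c>0$ and $B>1$ such that every interval of length $\log B$ contains a point
where $\Psi\ge c$ and a point where $\Psi\le-c$. Now (b) follows from
(\ref{asym}). \qed

\begin{cor}\label{boundary}
Let $\g$ be a symmetrizable hyperbolic Kac-Moody algebra.

{\rm (a)} The Hilbert series of $U(\g_+)$ extends to a meromorphic function on
$|q|<1$. It has infinitely many poles in $(0,1)$, and the unit circle is its
natural boundary.

{\rm (b)} The integers $c_m=\sum_{d|m}d\dim\g_d$ satisfy no nontrivial linear
recurrence with polynomial coefficients.
\end{cor}

\pf By (\ref{denom}), the Hilbert series is $1/R(q)$. By Theorem
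\ref{spectral}(b), $R$ has infinitely many zeros in $(0,1)$, so it is not a
rational function. A power series with integer coefficients that converges for
$|q|<1$ is either rational or has the unit circle as its natural boundary
(\cite{Ca}). This proves (a).

The series $\sum c_mq^m=-qR'(q)/R(q)$ has infinitely many poles. Hence it
satisfies no linear differential equation with polynomial coefficients, which
proves (b). \qed

\rem For the algebra of Feingold and Frenkel \cite{FF}, we have
$W=PGL_2(\ZN)$, and the $\varphi_j$ are the odd Maass cusp forms for
$SL_2(\ZN)$. For comparison with Corollary \ref{boundary}(b), the free Lie
algebra on $r$ generators has $c_m=r^m$.

\section{Hyperbolic Kac-Moody Algebras of Rank Two}

Fix an integer $a\ge3$, and let $\g=\mathcal H(a)$ be the Kac-Moody algebra
with Cartan matrix
$\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$, normalized by
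$(\alpha_i|\alpha_i)=2$. Define $\lambda=e^\theta>1$ by
$\lambda+\lambda^{-1}=a$. All constants in this section depend only on $a$.

In the notation of Section 3, $P$ is a segment of length $\theta$ with midpoint
$x_0=y_0$, and $b=2/(a-2)$. The Weyl group has two elements of each length
$k\ge1$, and they move $x_0$ by the distance $k\theta$. By (\ref{height}), the
height of $\rho-w\rho$ for $l(w)=k$ is
$$
h_k=\frac{\lambda^k+\lambda^{-k}-2}{a-2}.
$$
Since $a-2=(\lambda-1)^2/\lambda\ge1$, we have
\begin{equation}\label{hk}
\lambda^{k-1}\le h_k-h_{k-1}\le h_k\le\lambda^k\qquad(k\ge1).
\end{equation}
The positive real roots are the vectors $w\rho-wr_i\rho$ with
$l(wr_i)=l(w)+1$. Hence there are two of them for each $k\ge1$, and their height
is $h_k-h_{k-1}$.

Since $a^2-4$ is not a square, every positive imaginary root $\alpha$ has
negative norm. It determines the point $x(\alpha)=-\alpha/|\alpha|$ of $\HH^1$,
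and
\begin{equation}\label{htnorm}
\hgt\alpha=|\alpha|\,|\rho|\cosh d(x(\alpha),x_0).
\end{equation}
The positive imaginary root spaces span the {\it imaginary subalgebra}
$\g_+^{im}$.

Let $\uu$ be the sum of all positive root spaces except $\g_{\alpha_1}$. It is
a module over $\mathfrak l=\g_{-\alpha_1}\oplus\h\oplus\g_{\alpha_1}$. By the
theorem of Garland and Lepowsky \cite{GL}, $H_k(\uu)$ is the direct sum of the
finite dimensional irreducible $\mathfrak l$-modules with lowest weights
$\rho-w\rho$, where $l(w)=k$ and $w^{-1}\alpha_1>0$. For each $k$ there is
exactly one such $w$. The corresponding highest weight is
$r_1(\rho-w\rho)=\rho-r_1w\rho-\alpha_1$, and $l(r_1w)=k+1$. So $H_k(\uu)$ has
dimension one in each of the heights $h_k,h_k+1,\dots,h_{k+1}-1$, and is zero
in all other heights. Therefore
\begin{equation}\label{Hu}
H_k(\uu)(s)=\frac{e^{-sh_k}-e^{-sh_{k+1}}}{1-e^{-s}},\qquad
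D_\uu(s)=\frac{N(s)}{1-e^{-s}} .
\end{equation}
Each $H_k(\uu)(s)$ stays bounded as $s\to0$, whereas $D_\uu(s)$ is unbounded by
Theorem \ref{spectral}. This is the reason for the following theorem.

\begin{thm}\label{entropy}
There is a constant $\varepsilon>0$ with the following property. If $\m$ is a
subalgebra of $\g_+$, graded by height, and $\cd\m\le d$, then
$$
\kappa(\g_+/\m)\ge\varepsilon\lambda^{-d}.
$$
In particular, $\kappa(\g_+/\m)=0$ implies $\cd\m=\infty$.
\end{thm}

\pf Take $\eta$, $B$, $s_*$ from Theorem \ref{spectral}(b), where now $n=1$.
Set $\sigma=\min(s_*,\eta/(2\lambda))$ and $\varepsilon=\sigma/B$. For each
$d\ge0$, choose $s_d$ with
\begin{equation}\label{sd}
\varepsilon\lambda^{-d}\le s_d\le\sigma\lambda^{-d},\qquad|N(s_d)|\ge\eta .
\end{equation}
By (\ref{hk}) and (\ref{Hu}),
$$
(1-e^{-s_d})\sum_{k\le d}H_k(\uu)(s_d)=1-e^{-s_dh_{d+1}}
\le\sigma\lambda\le\frac\eta2 .
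$$
Suppose that $\kappa(\g_+/\m)<\varepsilon\lambda^{-d}$, and set
$\KK=\m\cap\uu$. Then $\kappa(\uu/\KK)<s_d$. Applying (\ref{lower}) to
$\KK\subset\uu$, we obtain
\begin{equation}\label{key}
\sum_{k>d}H_k(\KK)(s_d)\ \ge\ \frac\eta2\cdot\frac{M(s_d)}{1-e^{-s_d}}\ >\ 0 .
\end{equation}
Hence $\cd\m\ge\cd\KK>d$. \qed

\vskip 2mm
For the imaginary subalgebra, the same estimates locate the homology.

\begin{thm}\label{imaginary}
There is a constant $C$ such that the following hold.

{\rm (a)} For every $k\ge1$, the space $H_k(\g_+^{im})$ is nonzero, and the
least height $\mu_k$ of its weights satisfies
$$
\lambda^{k-1}\le\mu_k\le Ck\lambda^k .
$$

{\rm (b)} Let $s_d$ be as in {\rm (\ref{sd})}. For all integers $d,r\ge0$, we
have
$$
\sum_{|k-d|>r}H_k(\g_+^{im})(s_d)\le
C\lambda^{-r}\sum_{k\ge0}H_k(\g_+^{im})(s_d).
$$
\end{thm}

\pf Let $\KK=\g_+^{im}\subset\uu$. The quotient $\uu/\KK$ is spanned by real
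root vectors, so $\kappa(\uu/\KK)=0$ and (\ref{key}) holds for every $d$. Write
$s=s_d$ and $Z=M(s)/(1-e^{-s})$.

(a) By Lemma \ref{basic}(b), the weights of $H_k(\KK)$ have height at least
$h_k\ge\lambda^{k-1}$. For the upper bound, take $d=k-1$. Let $\beta$ run over
the positive real roots other than $\alpha_1$. By (\ref{M}), (\ref{hk}) and
(\ref{sd}),
$$
\frac{M(s/2)}{M(s)}=\prod_\beta\bigl(1+e^{-s\hgt(\beta)/2}\bigr)
\le\prod_{i\ge0}\bigl(1+e^{-\varepsilon\lambda^{i-d}/2}\bigr)^2\le C_14^d .
$$
By (\ref{upper}) and (\ref{Hu}), it follows that
$$
\sum_{j\ge0}H_j(\KK)(s/2)\le\frac{M(s/2)}{1-e^{-s/2}}\le2C_14^dZ .
$$
Hence the weights of height greater than $X$ contribute at most
$2C_14^de^{-sX/2}Z$ to $\sum_jH_j(\KK)(s)$. Since
$s\ge\varepsilon\lambda^{-d}$, this is less than $\eta Z/2$ for
$X=C_2(d+1)\lambda^d$, with a suitable constant $C_2$. By (\ref{key}), some
$H_j(\KK)$ with $j\ge k$ has a weight of height at most $X$. By Lemma
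\ref{basic}(a), so does $H_k(\KK)$.

(b) By (\ref{upper}) and (\ref{sd}), the sum over all $k$ is at least $\eta Z$.
By (\ref{upper}) and (\ref{Hu}), the terms with $k<d-r$, if there are any,
contribute at most
$$
(1-e^{-sh_{d-r}})Z\le\sigma\lambda^{-r}Z,
$$
and the terms with $k>d+r$ contribute at most
$$
e^{-sh_{d+r+1}}Z\le e^{-\varepsilon\lambda^r}Z
\le\varepsilon^{-1}\lambda^{-r}Z .
$$
This proves (b). \qed

\vskip 2mm
Next, we consider cones. For a closed segment $S\subset\HH^1$ of length $|S|$,
let $\g_S$ be the sum of the spaces $\g_\alpha$ over the positive imaginary
roots $\alpha$ with $x(\alpha)\in S$. These are the roots in a convex cone, so
$\g_S$ is a subalgebra. If $S$ is a point, then $\g_S$ is free by Kac's theorem.

\begin{thm}\label{cones}
There is a constant $C$ such that, for every closed segment $S$,
$$
\cd\g_S\ge\frac{|S|}{2\theta}-C .
$$
\end{thm}

\pf We may assume that $|S|\ge\theta$ and $\cd\g_S<\infty$. Each $w\in W$ lifts
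to an automorphism of $\g$ that carries $\g_S$ onto $\g_{wS}$. So we may also
assume that the midpoint of $S$ lies in $P$. Then $S$ contains all points within
the distance $D=(|S|-\theta)/2$ of $x_0$.

Let $\alpha$ be a positive imaginary root with $x(\alpha)\notin S$, and let
$\alpha'$ be a $W$-conjugate of $\alpha$ with $x(\alpha')\in P$. By
(\ref{htnorm}),
$$
\hgt\alpha'\le\frac{\cosh(\theta/2)}{\cosh D}\,\hgt\alpha .
$$
Since $\g_+$ has two generators,
$\dim\g_\alpha=\dim\g_{\alpha'}\le2^{\hgt\alpha'}$. There are at most $m+1$
roots of height $m$, and the real roots have multiplicity one. Hence
$$
\kappa(\g_+/\g_S)\le2\log2\cdot\cosh(\theta/2)\,e^{-D}.
$$
By Theorem \ref{entropy}, the left-hand side is at least
$\varepsilon e^{-\theta\cd\g_S}$. Taking logarithms completes the proof. \qed

\begin{ex}{\rm
We locate a relation in $\g_+^{im}$ for $a=3$. Write $x=e^{\alpha_1}$ and
$y=e^{\alpha_2}$, and discard all monomials that do not divide $x^6y^7$. The
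positive real roots that remain are $\alpha_1$, $\alpha_2$,
$3\alpha_1+\alpha_2$ and $\alpha_1+3\alpha_2$. By the denominator identity,
$$
\sum_{k\ge0}(-1)^k\operatorname{ch}H_k(\g_+^{im})
=\frac{1-x-y+x^4y+xy^4}{(1-x)(1-y)(1-x^3y)(1-xy^3)} .
$$
Let $c(i,j)$ be the coefficient of $x^iy^j$ in the numerator divided by
$(1-x)(1-y)$. For $i,j\ge1$, it equals $-1$, $0$ or $1$ according as neither,
one or both of $i,j$ are at least $4$. If exactly one of $i,j$ is zero, it
vanishes. So the coefficient of $x^6y^7$ on the right-hand side is
$$
c(6,7)+c(3,6)+c(0,5)+c(5,4)+c(2,3)+c(4,1)+c(1,0)=1 .
$$
Let $\gamma=6\alpha_1+7\alpha_2$. By \cite{GL}, the weights of $H_k(\g_+)$ are
the $\rho-w\rho$ with $l(w)=k$. For $k\ge3$, each of them has a coordinate at
least $12$, so $H_k(\g_+^{im})_\gamma=0$ by Lemma \ref{basic}(b). Therefore
$$
\dim H_2(\g_+^{im})_\gamma=\dim H_1(\g_+^{im})_\gamma+1>0 .
$$
\qed}
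\end{ex}

\rem By \cite[Theorem A]{M}, no two linearly independent root vectors of
$\g_+^{im}$ commute. So its infinite cohomological dimension is not caused by
graded abelian subalgebras. Moreover, the group
$G=\operatorname{Hom}(Q,\{\pm1\})$ of order four acts on $\g_+^{im}$, and the
fixed point subalgebra is spanned by the root spaces $\g_\alpha$ with
$\alpha\in2Q$. The positive roots in $2Q$ have pairwise negative inner products,
and their differences lie in $2Q$. Hence this subalgebra is free by
\cite[\S11.12]{K90}. Thus a free fixed point subalgebra imposes no bound on the
cohomological dimension.

\section{Generalized Kac-Moody Superalgebras}

Let $\g$ be the generalized Kac-Moody superalgebra associated with a
symmetrizable Borcherds-Cartan matrix $A=(a_{ij})_{i,j\in I}$, as defined in
\cite[Section 6]{KK} (see also \cite{B88}). We take $\g$ to be
$\ZN_2$-graded. Let $I^{re}=\{i\mid a_{ii}=2\}$ and $I^{im}=I\setminus I^{re}$.
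For $J\subset I$, let $A_J$ be the corresponding submatrix, let $Q_J$ be the
lattice spanned by the $\alpha_j$ with $j\in J$, and write
$V_J=\bigoplus_{\alpha\in Q_J}V_\alpha$ for a $Q$-graded space $V$. In this
section, {\it graded} means graded by $Q$. We say that a graded subalgebra $\m$
of $\g_+$ has {\it subexponential codimension} if
$$
\kappa\bigl((\g_+/\m)_J\bigr)=0\quad\text{for every finite subset }J\subset I,
$$
where $\kappa$ is computed with respect to height.

We recall some standard facts about real simple roots (\cite{K78},
\cite[Chapter 3]{K90}). Let $i\in I^{re}$. Set $\tilde\alpha_i=\alpha_i$ if $i$
is even and $\tilde\alpha_i=2\alpha_i$ if $i$ is odd. There is an even
$sl_2$-triple $(E_i,H_i,F_i)$ with $E_i\in\g_{\tilde\alpha_i}$,
$F_i\in\g_{-\tilde\alpha_i}$ and
$$
\alpha(H_i)=2(\alpha|\tilde\alpha_i)/(\tilde\alpha_i|\tilde\alpha_i)
\qquad(\alpha\in Q).
$$
For odd $i$, the elements $E_i$ and $F_i$ are multiples of $[e_i,e_i]$ and
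$[f_i,f_i]$. The operators $\operatorname{ad}E_i$ and $\operatorname{ad}F_i$ are
locally nilpotent. Consequently, every $w\in W$ lifts to an automorphism of $\g$
that preserves $\h$ and maps $\g_\alpha$ onto $\g_{w\alpha}$. Finally,
$\dim\g_{m\alpha_i}\le1$ for $m=1,2$, and $\g_{m\alpha_i}=0$ for $m>2$.

\begin{lem}\label{embed}
Let $J\subset I^{re}$ be a finite set such that $A_J$ is indecomposable of
indefinite type. Then, for some $a\ge3$, the algebra $\mathcal H(a)$ embeds in
the even part of $\g$ in such a way that its positive Chevalley generators
become root vectors for linearly independent positive roots
$\gamma_1,\gamma_2\in Q_J$. The Gram matrix of $\gamma_1,\gamma_2$ is a positive
multiple of the Cartan matrix of $\mathcal H(a)$.
\end{lem}

\pf By \cite[Theorem 4.3]{K90}, there is $\delta=\sum_{j\in J}c_j\alpha_j$ with
$c_j>0$ and $(\delta|\alpha_j)<0$ for all $j\in J$. The matrix $A_J$ has
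infinitely many positive real roots $\beta$, and $(\delta|\beta)\to-\infty$ as
$\hgt\beta\to\infty$. Hence, for some $j\in J$, the numbers $(\alpha_j|\beta)$
are not bounded below. Set
$$
\gamma_1=\tilde\alpha_j,\qquad\gamma_2=r_\beta\gamma_1=\gamma_1+m\beta,\qquad
m=-\frac{2(\gamma_1|\beta)}{(\beta|\beta)} .
$$
Then $(\gamma_2|\gamma_2)=(\gamma_1|\gamma_1)$, and the integer
$a=-\gamma_2(H_j)$ equals $m^2(\beta|\beta)/(\gamma_1|\gamma_1)-2$. Since
$(\beta|\beta)$ takes only finitely many values, we can choose $\beta$ so that
$m\ge3$ and $a\ge3$. This gives the stated Gram matrix, which is nonsingular.

Let $(E,H,F)=(E_j,H_j,F_j)$, and let $(E',H',F')$ be its image under a lift of
$r_\beta$. The vector $\gamma_2-\gamma_1=m\beta$ is $W$-conjugate to $m\alpha_i$
for some $i\in J$, so it is not a root. Hence $[E,F']=[E',F]=0$. Now $E'$ is a
lowest weight vector of weight $-a$ for the triple $(E,H,F)$, which acts locally
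finitely. So $(\operatorname{ad}E)^{a+1}E'=0$, and the other three Serre
relations follow in the same way. By the Gabber-Kac theorem
(\cite[Theorem 9.11]{K90}), we obtain a nonzero homomorphism
$\mathcal H(a)\to\g$. It is injective because $\mathcal H(a)$ is simple. \qed

\vskip 2mm
We can now prove the main theorem.

\begin{thm}\label{main}
Suppose that $A_J$ is indecomposable of indefinite type for some finite subset
$J\subset I^{re}$. Then there are constants $c>0$ and $\lambda>1$ such that
every graded subalgebra $\m\subset\g_+$ with $\cd\m\le d$ satisfies
\begin{equation}\label{gap}
\kappa\bigl((\g_+/\m)_J\bigr)\ge c\lambda^{-d}.
\end{equation}
Moreover, a subalgebra $\m\subset\g_+$ has infinite cohomological dimension in
each of the following cases\,{\rm :}

{\rm (a)} $\m$ is graded and has subexponential codimension\,{\rm ;}

{\rm (b)} for some $T>0$, $\m$ contains $\g_\alpha$ for all positive roots
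$\alpha$ with $(\alpha|\alpha)\le-T$\,{\rm ;}

{\rm (c)} $\m$ contains a term of the derived series of $\g_+$.

\noindent
If such an $\m$ is graded, then $H_k(\m)\ne0$ for all $k\ge0$.
\end{thm}

\pf Let $\n\subset\g_+$ be the positive part of the subalgebra $\mathcal H(a)$
given by Lemma \ref{embed}, and let $\lambda$, $\varepsilon$ be the constants of
Section 4 for this $a$. We grade $\n$ by its own height.

Let $\m$ be graded. Since $\gamma_1$ and $\gamma_2$ are linearly independent,
$\m\cap\n$ is a graded subalgebra of $\n$, and $\n/(\m\cap\n)$ embeds in
$(\g_+/\m)_J$. Let $C=\max(\hgt\gamma_1,\hgt\gamma_2)$. A root of height $m$ in
$\n$ has height at most $Cm$ in $\g$, so
$$
\kappa\bigl(\n/(\m\cap\n)\bigr)\le C\,\kappa\bigl((\g_+/\m)_J\bigr).
$$
By (\ref{mono}) and Theorem \ref{entropy}, we get (\ref{gap}) with
$c=\varepsilon/C$. This also settles case (a).

In the other two cases, it suffices to find a graded subalgebra $\KK\subset\n$
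with $\KK\subset\m$ and $\kappa(\n/\KK)=0$. In case (b), let $\KK$ be generated
by the root spaces of $\n$ whose roots satisfy $(\alpha|\alpha)\le-T$. By
(\ref{htnorm}), the other positive imaginary roots of $\mathcal H(a)$ fall into
finitely many orbits of its Weyl group. So their multiplicities are bounded, and
$\n/\KK$ has polynomial growth. In case (c), let $\KK$ be the corresponding term
of the derived series of $\n$. Then $\n/\KK$ is a finitely generated solvable
Lie algebra, and such an algebra has subexponential growth by a theorem of
Lichtman \cite{L}.

The last assertion follows from Lemma \ref{basic}(a). \qed

\vskip 2mm
In particular, $\g_+$ has no free ideal with solvable quotient. The theorem
applies to every symmetrizable Kac-Moody algebra of indefinite type. It also
applies to the fake Monster Lie algebra \cite{B90}, which has two real simple
roots of norm $2$ with inner product less than $-2$.

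Finally, we return to free subalgebras. Assume that
\begin{equation}\label{JK}
I^{re}\text{ is finite, and }a_{ij}\ne0\text{ for all }i,j\in I^{im}.
\end{equation}
Take $J=I^{re}$, and let $\g_+^{(J)}$ be the sum of the positive root spaces
$\g_\alpha$ with $\alpha\notin Q_J$. The theorem of Jurisich and Kang states
that $\g_+^{(J)}$ is a free Lie superalgebra (\cite{J}, \cite{Ka98}; see
\cite[Section 6]{KK}). Let $\g_+^{<0}$ be the subalgebra generated by the
positive root spaces $\g_\alpha$ with $(\alpha|\alpha)<0$.

\begin{thm}\label{converse}
Under the hypothesis {\rm (\ref{JK})}, the following are equivalent\,{\rm :}

{\rm (a)} every indecomposable component of $A_{I^{re}}$ is of finite or affine
type\,{\rm ;}

{\rm (b)} $\g_+$ has a free graded subalgebra of subexponential
codimension\,{\rm ;}

{\rm (c)} $\g_+$ has a graded subalgebra of subexponential codimension and of
finite cohomological dimension\,{\rm ;}

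{\rm (d)} $\g_+^{<0}$ is free\,{\rm ;}

{\rm (e)} $H_k(\g_+^{<0})=0$ for some $k$.
\end{thm}

\pf Clearly, (b) implies (c) and (d) implies (e). By Theorem \ref{main}, each of
(c) and (e) implies (a). Assume (a), so that the form is positive semidefinite
on $Q_J$ for $J=I^{re}$. We will show that the free Lie superalgebra
$\g_+^{(J)}$ has subexponential codimension and equals $\g_+^{<0}$.

Let $\alpha\in Q_J$ be a positive root with $(\alpha|\alpha)>0$. Then
$(\alpha|\alpha_i)>0$ for some $i\in J$. So either $\alpha$ is a multiple of
$\alpha_i$, or $r_i\alpha$ is a positive root of smaller height. By induction,
$\dim\g_\alpha=1$. If instead $(\alpha|\alpha)=0$, then $\alpha$ is orthogonal
to $Q_J$, and $\alpha-\alpha_i$ has positive norm for all $i\in J$. Since
$\g_\alpha=\sum_{i\in J}[e_i,\g_{\alpha-\alpha_i}]$, we get
$\dim\g_\alpha\le|J|$. Hence $\g_+/\g_+^{(J)}$ has polynomial growth, which
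proves (b).

Now let $\alpha=\sum k_i\alpha_i$ be a positive root outside $Q_J$. The Weyl
group permutes such roots, so to compute the norm we may assume that $\alpha$ has
least height in its orbit. Then $(\alpha|\alpha_i)\le0$ for $i\in I^{re}$. For
$j\in I^{im}$, we have $(\alpha|\alpha_j)\le k_j(\alpha_j|\alpha_j)$, and
$(\alpha_j|\alpha_j)<0$ by (\ref{JK}). Since $k_j>0$ for some $j\in I^{im}$, it
follows that $(\alpha|\alpha)<0$. As the roots in $Q_J$ have nonnegative norm,
we conclude that $\g_+^{<0}=\g_+^{(J)}$, which proves (d). \qed

\rem (a) The Monstrous Lie superalgebras of \cite{KK} have a single real simple
root, so they satisfy the conditions of Theorem \ref{converse}.

(b) Theorem \ref{cones} is only a lower bound. We do not know whether $\cd\g_S$
is finite for every segment $S$, or whether $\g_S$ is free for all sufficiently
short segments. We also do not know whether the exponent in Theorem
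\ref{entropy} is attained.

\end{document}
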